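\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathrm{bk}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\pbk}{\pi_{\mathrm{bk}}}
\newcommand{\pbd}{\pi_{\mathrm{bd}}}
\newcommand{\Za}{\mathcal Z_a(\tilde{\mathcal M})}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

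\title{A short proof of the bulk-boundary correspondence\\ for boundary states of $2$-D quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata proved that the braided $C^*$-tensor category of bulk superselection sectors of a $2$-D quantum spin system is equivalent to the Drinfeld center, with an asymptotic constraint, of a category attached to a boundary state. We give a short self-contained proof. It rests on one duality lemma in the bulk and on the fact that the boundary endomorphisms are limits of conjugations by bulk operators. No Haag duality is used at the boundary, so two of the original hypotheses can be dropped.
\end{abstract}

\section{Introduction}

Anyon models such as the toric code admit gapped boundaries \cite{BK}. Kitaev and Kong \cite{KK} proposed that the bulk anyons form the Drinfeld center of the category of excitations on such a boundary. Superselection theory \cite{DHR,BF} allows this to be formulated without a solvable model. It was applied to the toric code by Naaijkens \cite{N}, to gapped ground states with approximate Haag duality by Ogata \cite{O1}, and to the toric code on a half-plane by Wallick \cite{W}. In \cite{O2}, Ogata defined boundary states of a bulk state and associated a $C^*$-tensor category $\tilde\cM$ with them. Her main result \cite[Theorem 6.17]{O2} identifies the bulk category with a constrained Drinfeld center of $\tilde\cM$.

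We give a short proof of that theorem. The morphisms of $\tilde\cM$ may involve operators running along the boundary, and \cite{O2} controls them by two boundary versions of approximate Haag duality. We show that they need not be controlled at all. Let $V_n$ be bulk operators that carry a charge $\rho$ away to the right. The endomorphism $T_\rho$ extending $\rho$ and the braiding $\iota$ are given by the same sequence:
\[
T_\rho(x)=\lim_n V_n^*xV_n,\qquad \iota(\sigma,\rho)=V_n^*T_\sigma(V_n)\quad(n\text{ large}).
\]
That the second expression stabilizes is a statement about the bulk alone. Naturality with respect to an arbitrary boundary morphism $R\colon\sigma\to\sigma'$ is then the identity
\[
V_n^*T_{\sigma'}(V_n)\,R=(V_n^*RV_n)\,V_n^*T_\sigma(V_n).
\]
The rest of the proof is algebra.

\subsection{Setting}\label{setting}

We use the framework of \cite{O2}, with lighter notation. Fix $d\ge2$. For $\Sigma\subset\mathbb R^2$, let $\cA_\Sigma$ be the $C^*$-algebra $\bigotimes_{z\in\Sigma\cap\mathbb Z^2}\mathrm M_d$. Put $H_U=\mathbb R\times[0,\infty)$ and $H_D=\mathbb R^2\setminus H_U$.

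\paragraph{Cones.}
With $\bm e_\beta=(\cos\beta,\sin\beta)$, a cone is a set
\[
\Lambda=\Lambda_{\bm a,\theta,\varphi}=\{\bm a+s\bm e_\beta\mid s>0,\ |\beta-\theta|<\varphi\},\qquad 0<\varphi<\pi .
\]
We write $\arg\Lambda=(\theta-\varphi,\theta+\varphi)$, $\Lambda_\varepsilon=\Lambda_{\bm a,\theta,\varphi+\varepsilon}$ and $\Lambda(t)=\Lambda+t\bm e_\theta$. The cone is \emph{upward} if $\overline{\arg\Lambda}\subset(0,\pi)$. Let $\cC$ be the set of upward cones contained in $H_U$. Every upward cone contains a member of $\cC$. We fix $\Lambda_0\in\cC$.

A \emph{left cone} is a set $\{(a,0)+s\bm e_\beta\mid s\ge0,\ \alpha\le\beta\le\pi\}$ with $0<\alpha<\pi$. (Adding the rest of the line $\mathbb R\times\{0\}$ to it would change none of the proofs.) Upward cones and left cones form directed sets under inclusion. If $\Lambda$ is upward, then $\Lambda\cap H_U$ lies in a left cone.

For upward cones, $\Lambda\leftarrow\Gamma$ means $\inf\arg\Lambda>\sup\arg\Gamma$, so that $\Lambda$ points to the left of $\Gamma$. If in addition $\Lambda\cap\Gamma=\emptyset$, we write $\Lambda\prec\Gamma$. We use two elementary facts.
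\begin{itemize}
\item If $\overline{\arg\Lambda}\subset\arg\Gamma$, then $\Lambda\setminus\Gamma$ is bounded.
\item If $\Lambda\leftarrow\Gamma$, then $\Lambda(t)\prec\Gamma$ and $\Lambda\prec\Gamma(t)$ for all large $t$.
\end{itemize}

\paragraph{Algebras.}
Let $(\cH_\bk,\pbk)$ and $(\cH_\bd,\pbd)$ be the GNS representations of pure states on $\cA_{\mathbb Z^2}$ and $\cA_{H_U}$. Put $\cN_\bk(\Sigma)=\pbk(\cA_\Sigma)''$ and, for $\Sigma\subset H_U$, $\cN(\Sigma)=\pbd(\cA_\Sigma)''$. Taking norm closures, define
\[
\cF_\bk=\overline{\bigcup_{\Lambda}\cN_\bk(\Lambda\cap H_U)},\qquad
\cF=\overline{\bigcup_{\Lambda}\cN(\Lambda\cap H_U)},\qquad
\cB=\overline{\bigcup_{L}\cN(L)},
\]
where $\Lambda$ runs over upward cones and $L$ over left cones. Then $\pbd(\cA_{H_U})\subset\cF\subset\cB$, and $\cF_\bk$ commutes with $\pbk(\cA_{H_D})$. The algebras $\cF$ and $\cB$ are called $\cF^U_\bd$ and $\cB_l$ in \cite{O2}.

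\paragraph{Bulk sectors.}
A representation $\rho$ of $\cA_{\mathbb Z^2}$ on $\cH_\bk$ is \emph{localized} in $\Lambda$ if $\rho=\pbk$ on $\cA_{\Lambda^c}$. A unitary $V$ \emph{transports} $\rho$ into $\Lambda$ if $\Ad V\circ\rho$ is localized in $\Lambda$. Let $O_\bk$ (resp.\ $O^U_\bk$) be the set of representations that can be transported into every cone (resp.\ every upward cone).

Under the assumptions below, the bulk category $C_{\bk,\Lambda_0}$ of \cite{O1} is defined as follows. Its objects are the $\rho\in O_\bk$ localized in $\Lambda_0$, and its morphisms are all intertwiners. For each object $\rho$ there is a unique endomorphism $T^\bk_\rho$ of $\overline{\bigcup_{\Lambda\text{ upward}}\cN_\bk(\Lambda)}$ that is normal on each $\cN_\bk(\Lambda)$ and satisfies $T_\rho^\bk\pbk=\rho$. The tensor product is $\rho\otimes\sigma=T^\bk_\rho\circ\sigma$, with $R\otimes S=RT^\bk_\rho(S)$ when $R$ has source $\rho$. The braiding is the norm limit
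\begin{equation}\label{bulkbraid}
\epsilon(\rho,\sigma)=\lim_{s,t\to\infty}\bigl(V_tT^\bk_\sigma(U_s)\bigr)^*U_sT^\bk_\rho(V_t).
\end{equation}
Here $\Lambda_1\leftarrow\Lambda_2$ are upward cones, $U_s$ transports $\rho$ into $\Lambda_1(s)$, and $V_t$ transports $\sigma$ into $\Lambda_2(t)$. We need nothing from \cite{O1} beyond these definitions.

\paragraph{Boundary sectors.}
A representation $\rho$ of $\cA_{H_U}$ on $\cH_\bd$ is localized in $\Lambda\in\cC$ if $\rho=\pbd$ on $\cA_{H_U\setminus\Lambda}$. Let $\cV_{\rho\Gamma}$ be the set of unitaries $V\in\cF$ such that $\Ad V\circ\rho$ is localized in $\Gamma$. Let $\cO_\Lambda$ be the set of $\rho$ that are localized in $\Lambda$ and have $\cV_{\rho\Gamma}\ne\emptyset$ for all $\Gamma\in\cC$. This is the set $O^{\mathrm{bu}}_{\bd,\Lambda}$ of \cite{O2}. Put $\cO=\bigcup_{\Lambda\in\cC}\cO_\Lambda$, and for $\rho,\sigma\in\cO$ let
\[
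(\rho,\sigma)_l=\{R\in\cB\mid R\rho(A)=\sigma(A)R,\ A\in\cA_{H_U}\},\qquad
(\rho,\sigma)_U=(\rho,\sigma)_l\cap\cF .
\]
We denote by $T_\rho$ the unique endomorphism of $\cB$ that is normal on each $\cN(L)$ and satisfies $T_\rho\pbd=\rho$. It is constructed in Lemma \ref{ext}.

\subsection{Assumptions}

The following are Assumptions 1.3, 1.4, 1.9, 1.14 and 6.11 of \cite{O2}. They are in force throughout.

\begin{assum}[Boundary state]\label{Abd}
For every upward cone $\Lambda$, the restrictions of $\pbk$ and $\pbd$ to $\cA_{\Lambda\cap H_U}$ are quasi-equivalent.
\end{assum}

\begin{assum}[Approximate Haag duality in the bulk]\label{Ahd}
Let $\Lambda$ be a cone and let $\varepsilon>0$ satisfy $|\arg\Lambda|+4\varepsilon<2\pi$. There are $r\ge0$ and a unitary $U$ on $\cH_\bk$ with
\[
\pbk(\cA_{\Lambda^c})'\subset U\,\cN_\bk(\Lambda_\varepsilon(-r))\,U^*.
\]
For every $\delta>0$ there are unitaries $U_t\in\cN_\bk(\Lambda_{\varepsilon+\delta}(-t))$ with $\|U_t-U\|\to0$ as $t\to\infty$. The number $r$ and the rate of convergence depend on $\Lambda$ only through $|\arg\Lambda|$.
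\end{assum}

\begin{assum}\label{Ainf}
$\cN_\bk(\Lambda)$ is an infinite factor for every upward cone $\Lambda$.
\end{assum}

\begin{assum}\label{Ahom}
$O^U_\bk=O_\bk$.
\end{assum}

\begin{assum}[Non-degeneracy]\label{And}
Let $\Lambda_1\leftarrow\Lambda_3$ be upward cones in $\Lambda_0$, let $\rho,\rho'\in\cO_{\Lambda_3}$, and let $R\in(\rho,\rho')_l$. If
\[
\lim_{t\to\infty}\ \sup_{\sigma\in\cO_{\Lambda_1(t)}}\|T_\sigma(R)-R\|=0,
\]
then $R\in\cF$.
\end{assum}

\subsection{Results}

Let $\cM$ be the tensor category with objects $\cO_{\Lambda_0}$ and morphism spaces $(\rho,\sigma)_l$, and let $\tilde\cM$ be its idempotent completion. Let $\Za$ be the Drinfeld center of $\tilde\cM$ with the asymptotic constraint (Definition \ref{center}). We prove the following; Theorem \ref{main} specifies the functor.

\begin{ithm}
Under Assumptions \ref{Abd}--\ref{And}, $\Za$ is a braided $C^*$-tensor category equivalent to $C_{\bk,\Lambda_0}$.
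\end{ithm}

This is \cite[Theorem 6.17]{O2} without Assumptions 1.6 and 1.7 of that paper, the right and left approximate Haag dualities at the boundary.

\subsection{Comparison with earlier work}

The definitions are Ogata's \cite{O2}. So are the isomorphism $\tau$ below, the correspondence of objects in Section \ref{secmap}, and the one-sided formula for $\iota$, which appears there as a limit. The plan of Section \ref{seccenter} is also hers: first prove that half-braidings are unique, then apply non-degeneracy. We reprove everything that we use from \cite{O2}.

Liu et al.\ \cite[Lemma 2.2]{L} recently showed that approximate Haag duality becomes an exact inclusion once the cone is widened. They note that this simplifies the construction of the bulk category \cite[Remark 2.7]{L}. Our Lemma \ref{dual} is a two-cone variant of their lemma, with their proof; a similar use of conditional expectations occurs in \cite[Lemma 4.2]{O2}. Realizing endomorphisms as limits of inner ones is the method of Buchholz, Doplicher, Morchio, Roberts and Strocchi \cite{BDMRS}. The hexagon computations are standard \cite{DHR,FRS}, and the construction of subobjects adapts an argument of Borchers \cite{Bo}.

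The shortest route to the theorem that we can assemble from the literature is to follow \cite{O2} after applying \cite{L} and its half-plane analogues. That removes the error estimates, but it keeps a separate sector theory at the boundary. This theory involves sectors localized along the boundary, their extensions to both a left and a right algebra, and a duality hypothesis for each side. The present proof uses none of this apart from the extension to $\cB$. The new point is that duality is only ever applied to elements of $\cF$, where it is inherited from the bulk. Elements of $\cB$ are handled by the limit formula for $T_\rho$.

\section{Duality for bulk operators}

\begin{lem}\label{tau}
There is a $*$-isomorphism $\tau\colon\cF_\bk\to\cF$ with $\tau\pbk=\pbd$ on $\cA_{H_U}$. It maps $\cN_\bk(\Sigma)$ onto $\cN(\Sigma)$ whenever $\Sigma\subset H_U$ lies in an upward cone.
\end{lem}

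\begin{proof}
For each upward $\Lambda$, Assumption \ref{Abd} gives an isomorphism $\cN_\bk(\Lambda\cap H_U)\to\cN(\Lambda\cap H_U)$ carrying $\pbk$ to $\pbd$. These isomorphisms are normal, so they are compatible with inclusions of regions. They are isometric, so they extend to the norm closures.
\end{proof}

\begin{lem}\label{dual}
Let $\Lambda_1,\Lambda_2,\Gamma\in\cC$ satisfy $\overline{\arg\Lambda_i}\subset\arg\Gamma$ for $i=1,2$, and put $\Sigma=\Lambda_1\cup\Lambda_2$. Then
\begin{align}
\pbk(\cA_{\Sigma^c})'&\subset\cN_\bk(\Sigma\cup\Gamma)\subset\cF_\bk,\label{dualbk}\\
\cF\cap\pbd(\cA_{H_U\setminus\Sigma})'&\subset\cN(\Sigma\cup\Gamma).\label{dualbd}
\end{align}
\end{lem}

\begin{proof}
Choose a cone $\Delta\supset\Sigma$ and $\varepsilon>0$ with $\overline{\arg\Delta_{2\varepsilon}}\subset\arg\Gamma$, and write $\Delta^t=\Delta_{2\varepsilon}(-t)$. Let $x\in\pbk(\cA_{\Sigma^c})'\subset\pbk(\cA_{\Delta^c})'$. Apply Assumption \ref{Ahd} to $\Delta$ with $\delta=\varepsilon$. The operators $y_t=U_tU^*xUU_t^*$ lie in $\cN_\bk(\Delta^t)$ for $t\ge r$, and they converge to $x$ in norm.

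The set $S_t=(\Delta^t\cap\mathbb Z^2)\setminus(\Sigma\cup\Gamma)$ is finite. Let $E_t$ be the Haar average of $\Ad\pbk(u)$ over the unitaries $u\in\cA_{S_t}$. It is a normal contraction, and it fixes $x$ because $S_t\subset\Sigma^c$. On $\pbk(\cA_{\Delta^t})$ it is the normalized partial trace over $S_t$, so it maps $\cN_\bk(\Delta^t)$ into $\cN_\bk(\Sigma\cup\Gamma)$. Since $\|x-E_t(y_t)\|\le\|x-y_t\|\to0$, we get $x\in\cN_\bk(\Sigma\cup\Gamma)$. The set $\Sigma\cup\Gamma\subset H_U$ lies in an upward cone, and \eqref{dualbk} follows.

If $x$ belongs to the left side of \eqref{dualbd}, then $\tau^{-1}(x)$ commutes with both $\pbk(\cA_{H_U\setminus\Sigma})$ and $\pbk(\cA_{H_D})$. Now use \eqref{dualbk} and apply $\tau$.
\end{proof}

\section{The boundary theory}

For $n\ge1$ let $K_n=\Lambda_{(n,0),\,2/n,\,1/n}\in\cC$. These cones move to the right and flatten against the boundary. Each left cone is disjoint from $K_n$ for large $n$, and each $\Lambda\in\cC$ satisfies $\Lambda\prec K_n$ for large $n$.

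\begin{lem}\label{ext}
Let $\rho\in\cO$ and $V_n\in\cV_{\rho K_n}$. The norm limit
\begin{equation}\label{Tlim}
T_\rho(x)=\lim_{n\to\infty}V_n^*xV_n,\qquad x\in\cB,
\end{equation}
exists. It defines the unique endomorphism of $\cB$ that is normal on each $\cN(L)$ and satisfies $T_\rho\pbd=\rho$. Moreover:
\begin{description}
\item[(i)] $T_\rho(\cF)\subset\cF$.
\item[(ii)] $RT_\rho(x)=T_\sigma(x)R$ for $\sigma\in\cO$, $R\in(\rho,\sigma)_l$ and $x\in\cB$.
\item[(iii)] If $\rho,\sigma\in\cO_\Lambda$, then $\rho\otimes\sigma:=T_\rho\circ\sigma$ belongs to $\cO_\Lambda$, and $T_{\rho\otimes\sigma}=T_\rho T_\sigma$. If $V\in\cV_{\rho\Gamma}$ and $W\in\cV_{\sigma\Gamma}$, then $VT_\rho(W)\in\cV_{\rho\otimes\sigma,\Gamma}$.
\end{description}
\end{lem}

\begin{proof}
Fix a left cone $L$. For all large $n$ we have $\Ad V_n^*\circ\pbd=\rho$ on $\cA_L$. By normality, the restriction of $\Ad V_n^*$ to $\cN(L)$ is then independent of $n$. As the $\cN(L)$ have dense union in $\cB$, the limit exists and has the two stated properties. Uniqueness and (ii) follow from normality and density in the same way. Since $V_n\in\cF$, both $\cB$ and $\cF$ are invariant.

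For (iii), let $A\in\cA_{H_U\setminus\Gamma}$. Then
\[
\Ad\bigl(VT_\rho(W)\bigr)\bigl(T_\rho\sigma(A)\bigr)=VT_\rho\bigl(W\sigma(A)W^*\bigr)V^*=V\rho(A)V^*=\pbd(A).
\]
Taking $\Gamma=\Lambda$ and $V=W=1$ shows that $\rho\otimes\sigma$ is localized in $\Lambda$. On $\cN(L)$ we have $T_\sigma=\Ad u$ for a unitary $u\in\cF$, so $T_\rho T_\sigma=\Ad T_\rho(u)\circ T_\rho$ is normal there. Uniqueness gives $T_{\rho\otimes\sigma}=T_\rho T_\sigma$.
\end{proof}

Thus $\rho\mapsto T_\rho$ identifies $\cM$ with a full tensor subcategory of the endomorphisms of $\cB$, with $R\otimes S=RT_\rho(S)$ when $R$ has source $\rho$. The unit $\pbd$ is irreducible. By (i), the spaces $(\rho,\sigma)_U$ form a tensor subcategory with the same objects. We call it $\cM_U$.

\begin{lem}\label{sub}
The category $\cM_U$ has direct sums. For $\rho\in\cO_{\Lambda_0}$ and a projection $0\ne p\in(\rho,\rho)_U$, there are $\gamma\in\cO_{\Lambda_0}$ and an isometry $v\in(\gamma,\rho)_U$ with $vv^*=p$.
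\end{lem}

\begin{proof}
Let $\Lambda\in\cC$. By Lemma \ref{tau} and Assumption \ref{Ainf}, $\cN(\Lambda)$ is an infinite factor on a separable Hilbert space. Hence it contains isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$, and each of its infinite projections is equivalent to $1$ \cite[6.3.3, 6.3.5]{KR}.

Given $\rho_1,\rho_2\in\cO_{\Lambda_0}$, choose $W_i\in\cV_{\rho_i\Lambda}$ and put $u_{i\Lambda}=s_iW_i$. The representation $\gamma_\Lambda=\sum_iu_{i\Lambda}\rho_i(\cdot)u_{i\Lambda}^*$ is localized in $\Lambda$. The unitary $\sum_iu_{i\Lambda}u_{i\Lambda_0}^*\in\cF$ carries $\gamma_{\Lambda_0}$ to $\gamma_\Lambda$. So $\gamma_{\Lambda_0}\in\cO_{\Lambda_0}$ is a direct sum of $\rho_1$ and $\rho_2$.

Given $p$, choose disjoint cones $\Gamma,D\in\cC$ in $\Lambda$ and a cone $\Lambda'\subset\Gamma$ with $\overline{\arg\Lambda'}\subset\arg\Gamma$. Let $V\in\cV_{\rho\Lambda'}$. The projection $e=VpV^*\in\cF$ commutes with $\pbd(\cA_{H_U\setminus\Lambda'})$, so $e\in\cN(\Gamma)$ by \eqref{dualbd}. It therefore commutes with two isometries in $\cN(D)$ that have orthogonal ranges. Multiplying them by $e$ shows that $e$ is infinite in $\cN(\Lambda)$. Hence $e=ww^*$ for an isometry $w\in\cN(\Lambda)$.

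Then $v_\Lambda=V^*w\in\cF$ is an isometry with range projection $p$, and the representation $v_\Lambda^*\rho(\cdot)v_\Lambda$ is localized in $\Lambda$. Take $v=v_{\Lambda_0}$ and $\gamma=v^*\rho(\cdot)v$. Since $v_\Lambda^*v\in\cV_{\gamma\Lambda}$ for every $\Lambda$, we have $\gamma\in\cO_{\Lambda_0}$.
\end{proof}

\section{The braiding}

\begin{prop}\label{braid}
For $\sigma,\rho\in\cO$ there is a unitary $\iota(\sigma,\rho)\in\cF$ such that
\begin{equation}\label{iota}
\iota(\sigma,\rho)=V^*T_\sigma(V)\qquad\text{whenever }\sigma\in\cO_\Lambda,\ \Lambda\prec\Gamma\in\cC,\ V\in\cV_{\rho\Gamma}.
\end{equation}
It has the following properties.
\begin{description}
\item[(i)] $\iota(\sigma,\rho)\,T_\sigma T_\rho(x)=T_\rho T_\sigma(x)\,\iota(\sigma,\rho)$ for $x\in\cB$.
\item[(ii)] $\iota(\sigma',\rho)\,R=T_\rho(R)\,\iota(\sigma,\rho)$ for $R\in(\sigma,\sigma')_l$.
\item[(iii)] $\iota(\sigma,\rho')\,T_\sigma(S)=S\,\iota(\sigma,\rho)$ for $S\in(\rho,\rho')_U$.
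\item[(iv)] For objects of $\cO_{\Lambda_0}$,
\begin{align*}
\iota(\sigma\otimes\sigma',\rho)&=\iota(\sigma,\rho)\,T_\sigma(\iota(\sigma',\rho)),\\
\iota(\sigma,\rho\otimes\rho')&=T_\rho(\iota(\sigma,\rho'))\,\iota(\sigma,\rho).
\end{align*}
\end{description}
In particular, $\iota$ is a unitary braiding of $\cM_U$.
\end{prop}

\begin{proof}
Let $\sigma\in\cO_\Lambda$, and let $\Lambda_1,\Lambda_2\in\cC$ satisfy $\Lambda\prec\Lambda_i$. Take $V\in\cV_{\rho\Lambda_1}$, $V'\in\cV_{\rho'\Lambda_2}$ and $S\in(\rho,\rho')_U$. The operator $V'SV^*\in\cF$ commutes with $\pbd(\cA_{H_U\setminus\Sigma})$, where $\Sigma=\Lambda_1\cup\Lambda_2$.

Choose $\Gamma\in\cC$ with $\Lambda\leftarrow\Gamma$ and $\overline{\arg\Lambda_i}\subset\arg\Gamma$, and move it along its axis until $\Lambda\prec\Gamma$. By \eqref{dualbd}, $V'SV^*\in\cN(\Sigma\cup\Gamma)$. The map $T_\sigma$ is normal on this algebra, and it fixes $\pbd(\cA_{\Sigma\cup\Gamma})$ pointwise because $\Sigma\cup\Gamma$ is disjoint from $\Lambda$. So $T_\sigma$ fixes $V'SV^*$, that is,
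\begin{equation}\label{key}
V'^*T_\sigma(V')\,T_\sigma(S)=S\,V^*T_\sigma(V).
\end{equation}
Let $V_n\in\cV_{\rho K_n}$. Taking $\rho'=\rho$, $S=1$ and $V'=V_n$ shows that $V^*T_\sigma(V)=V_n^*T_\sigma(V_n)$ for all large $n$. Hence \eqref{iota} is independent of all choices, and \eqref{key} is (iii).

For (i) and (ii), note that for large $n$
\begin{align*}
\iota(\sigma,\rho)\,T_\sigma(V_n^*xV_n)&=V_n^*T_\sigma(x)T_\sigma(V_n)=\bigl(V_n^*T_\sigma(x)V_n\bigr)\,\iota(\sigma,\rho),\\
\iota(\sigma',\rho)\,R&=V_n^*R\,T_\sigma(V_n)=\bigl(V_n^*RV_n\bigr)\,\iota(\sigma,\rho).
\end{align*}
The second line uses Lemma \ref{ext}(ii). Now let $n\to\infty$ and use \eqref{Tlim}.

For (iv), take $\Gamma\in\cC$ with $\Lambda_0\prec\Gamma$, and take $V\in\cV_{\rho\Gamma}$, $V'\in\cV_{\rho'\Gamma}$. The first identity reads $V^*T_\sigma T_{\sigma'}(V)=V^*T_\sigma(V)\,T_\sigma(V^*T_{\sigma'}(V))$. For the second, use the transporter $VT_\rho(V')$ and then (i):
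\[
\iota(\sigma,\rho\otimes\rho')=T_\rho(V'^*)\,\iota(\sigma,\rho)\,T_\sigma T_\rho(V')=T_\rho\bigl(V'^*T_\sigma(V')\bigr)\,\iota(\sigma,\rho).\qedhere
\]
\end{proof}

\section{From the bulk to the boundary}\label{secmap}

\begin{prop}\label{copy}
The formulas $\Phi(\rho)=\tau\circ\rho|_{\cA_{H_U}}$ and $\Phi(R)=\tau(R)$ define a strict isomorphism $\Phi\colon C_{\bk,\Lambda_0}\to\cM_U$ of braided $C^*$-tensor categories.
\end{prop}

\begin{proof}
Let $\rho$ be a bulk object. A unitary $V$ transporting $\rho$ into $\Gamma\in\cC$ commutes with $\pbk(\cA_{(\Lambda_0\cup\Gamma)^c})$. A morphism of $C_{\bk,\Lambda_0}$ commutes with $\pbk(\cA_{\Lambda_0^c})$. By \eqref{dualbk}, all these operators lie in $\cF_\bk$.

Let $V_n$ transport $\rho$ into $K_n$. For an upward cone $\Lambda$ and large $n$, the normal maps $T^\bk_\rho$ and $\Ad V_n^*$ agree on $\pbk(\cA_{\Lambda\cap H_U})$, hence on $\cN_\bk(\Lambda\cap H_U)$. So $T^\bk_\rho(x)=\lim_nV_n^*xV_n$ for $x\in\cF_\bk$. In particular $\rho(\cA_{H_U})\subset\cF_\bk$, and $\Phi(\rho)$ is defined. It is localized in $\Lambda_0$, and $\tau(V)\in\cV_{\Phi(\rho)\Gamma}$, so $\Phi(\rho)\in\cO_{\Lambda_0}$. Comparison with \eqref{Tlim} gives
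\begin{equation}\label{Tcomp}
\tau\circ T^\bk_\rho=T_{\Phi(\rho)}\circ\tau\quad\text{on }\cF_\bk .
\end{equation}
Hence $\Phi$ is a strict tensor $*$-functor.

Every bulk object equals $\pbk$ on $\cA_{H_D}$, and $\pbk(\cA_{H_D})$ commutes with $\cF_\bk$. Therefore $\Phi$ is injective on objects and bijective on morphism spaces. Given $\sigma\in\cO_{\Lambda_0}$, the commuting representations $\tau^{-1}\sigma$ and $\pbk|_{\cA_{H_D}}$ combine to a representation $\rho$ of the UHF algebra $\cA_{\mathbb Z^2}=\cA_{H_U}\otimes\cA_{H_D}$. It is localized in $\Lambda_0$, and $\tau^{-1}(V)$ transports it into $\Gamma$ for each $V\in\cV_{\sigma\Gamma}$. By Assumption \ref{Ahom} it is a bulk object, and $\Phi(\rho)=\sigma$.

It remains to compare the braidings. Let $\rho,\sigma\in\cO_{\Lambda_0}$, and let $\Lambda_1\leftarrow\Lambda_2$ be upward cones. For large $s,t$, the cones $\Lambda_1(s)$ and $\Lambda_2(t)$ belong to $\cC$ and satisfy $\Lambda_1(s)\prec\Lambda_2(t)$. Take $U\in\cV_{\rho\Lambda_1(s)}$ and $V\in\cV_{\sigma\Lambda_2(t)}$, and put $\rho'=\Ad U\circ\rho$. By Proposition \ref{braid}(ii) and \eqref{iota},
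\[
T_\sigma(U)\,\iota(\rho,\sigma)=\iota(\rho',\sigma)\,U=V^*T_{\rho'}(V)\,U=V^*UT_\rho(V).
\]
So $\iota(\rho,\sigma)=(VT_\sigma(U))^*UT_\rho(V)$. By \eqref{Tcomp}, this says that $\Phi$ maps the braiding \eqref{bulkbraid} to $\iota$.
\end{proof}

\section{The bulk-boundary correspondence}\label{seccenter}

The objects of the idempotent completion $\tilde\cM$ are pairs $(\rho,p)$, where $\rho\in\cO_{\Lambda_0}$ and $p\in(\rho,\rho)_l$ is a projection. A morphism $(\rho,p)\to(\sigma,q)$ is an $R\in(\rho,\sigma)_l$ with $qR=R=Rp$. The identity of $(\rho,p)$ is $p$, and $(\rho,p)\otimes(\sigma,q)=(\rho\otimes\sigma,p\otimes q)$. Subobjects exist by construction and direct sums come from Lemma \ref{sub}, so $\tilde\cM$ is a $C^*$-tensor category.

\begin{defn}[{\cite[Section 6]{O2}}]\label{center}
A \emph{half-braiding with the asymptotic constraint} for $X=(\rho,p)$ is a family of morphisms $C(Y)\colon Y\otimes X\to X\otimes Y$, indexed by the objects $Y$ of $\tilde\cM$, with the following properties.
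\begin{description}
\item[(a)] $C(Y')(R\otimes\id_X)=(\id_X\otimes R)C(Y)$ for every $R\colon Y\to Y'$.
\item[(b)] $C(Y\otimes Y')=(C(Y)\otimes\id_{Y'})(\id_Y\otimes C(Y'))$.
\item[(c)] Each $C(Y)$ is a unitary morphism.
\item[(d)] For all upward cones $\Lambda_1\leftarrow\Lambda_3$ in $\Lambda_0$ and all $V\in\cV_{\rho\Lambda_3}$,
\[
\lim_{t\to\infty}\ \sup_{Y=(\sigma,q),\ \sigma\in\cO_{\Lambda_1(t)}}\bigl\|C(Y)-(p\otimes q)\,V^*T_\sigma(V)\,(q\otimes p)\bigr\|=0.
\]
\end{description}
The objects of $\Za$ are the pairs $(X,C)$. A morphism $(X,C)\to(X',C')$ is a morphism $R\colon X\to X'$ satisfying
\begin{equation}\label{zmor}
(R\otimes\id_Y)\,C(Y)=C'(Y)\,(\id_Y\otimes R)\quad\text{for all }Y.
\end{equation}
The tensor product of $(X,C)$ and $(X',C')$ is $(X\otimes X',C\hat\otimes C')$, where
\[
(C\hat\otimes C')(Y)=(\id_X\otimes C'(Y))(C(Y)\otimes\id_{X'}).
\]
Their braiding is $C'(X)$.
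\end{defn}

\begin{rem}
We make two conventions of \cite{O2} explicit. Condition (c) is worded there as ``isomorphism'' and is used in the unitary sense; see the proof of \cite[Lemma 6.8]{O2}. Also, the pairs $(\rho,0)$ are zero objects, while $C_{\bk,\Lambda_0}$ has none. Essential surjectivity therefore refers to non-zero objects, or equivalently one adjoins a zero object to $C_{\bk,\Lambda_0}$.
\end{rem}

For $X=(\rho,p)$ and $Y=(\sigma,q)$, define a morphism $Y\otimes X\to X\otimes Y$ by
\[
c_X(Y)=(p\otimes q)\,\iota(\sigma,\rho)\,(q\otimes p).
\]

\begin{lem}\label{unique}
The family $c_X$ satisfies {\rm(a)} and {\rm(d)}, and no other family of morphisms $Y\otimes X\to X\otimes Y$ does.
\end{lem}

\begin{proof}
For $R\colon(\sigma,q)\to(\sigma',q')$ we have $q'R=R=Rq$. By Proposition \ref{braid}(ii), both sides of (a) for $c_X$ equal $(p\otimes R)\,\iota(\sigma,\rho)\,(q\otimes p)$.

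In (d), we have $\Lambda_1(t)\prec\Lambda_3$ for large $t$, and then $V^*T_\sigma(V)=\iota(\sigma,\rho)$ by \eqref{iota}. So (d) says exactly that
\begin{equation}\label{dd}
\lim_{t\to\infty}\ \sup_{Y=(\sigma,q),\ \sigma\in\cO_{\Lambda_1(t)}}\|C(Y)-c_X(Y)\|=0,
\end{equation}
which is trivial for $C=c_X$.

Let $C$ satisfy (a) and (d). By (a), $\|C(Y)-c_X(Y)\|$ depends only on the unitary equivalence class of $Y$. For every $t\ge0$, each $Y=(\sigma,q)$ is unitarily equivalent to an object occurring in the supremum, namely $(\Ad W\circ\sigma,WqW^*)$ with $W\in\cV_{\sigma\Lambda_1(t)}$. Hence \eqref{dd} gives $C=c_X$.
\end{proof}

\begin{lem}\label{test}
Let $\rho,\rho'\in\cO_{\Lambda_0}$ and $R\in(\rho,\rho')_l$. If $R\,\iota(\sigma,\rho)=\iota(\sigma,\rho')\,T_\sigma(R)$ for all $\sigma\in\cO_{\Lambda_0}$, then $R\in\cF$.
\end{lem}

\begin{proof}
Choose upward cones $\Lambda_1\prec\Lambda_3$ in $\Lambda_0$, and take $V\in\cV_{\rho\Lambda_3}$ and $V'\in\cV_{\rho'\Lambda_3}$. For $\sigma\in\cO_{\Lambda_1}$, \eqref{iota} turns the hypothesis into
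\[
T_\sigma(V'RV^*)=V'RV^*.
\]
Now $V'RV^*\in\cB$ intertwines two members of $\cO_{\Lambda_3}$, and $\cO_{\Lambda_1(t)}\subset\cO_{\Lambda_1}$ for $t\ge0$. Assumption \ref{And} gives $V'RV^*\in\cF$, so $R\in\cF$.
\end{proof}

\begin{prop}\label{ident}
The objects of $\Za$ are the pairs $(X,c_X)$ with $X=(\rho,p)$ and $p\in\cF$. The morphisms between them are the morphisms of $\tilde\cM$ that lie in $\cF$. Moreover, $c_X\hat\otimes c_{X'}=c_{X\otimes X'}$ for such objects.
\end{prop}

\begin{proof}
Let $(X,C)$ be an object of $\Za$. By Lemma \ref{unique}, $C=c_X$. Fix $\sigma\in\cO_{\Lambda_0}$, put $u=\iota(\sigma,\rho)$, and consider the projection $e=uT_\sigma(p)u^*$. Then $c_X((\sigma,1))=peu$, and (c) says that $pep=p$ and $epe=e$. Thus $p\le e\le p$, which means $pu=uT_\sigma(p)$. Lemma \ref{test} gives $p\in\cF$.

Conversely, let $p\in\cF$. By Proposition \ref{braid}(ii) and (iii),
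\begin{equation}\label{slide}
c_X(Y)=\iota(\sigma,\rho)\,(q\otimes p)=(p\otimes q)\,\iota(\sigma,\rho),
\end{equation}
so (c) holds. In a product of such morphisms, \eqref{slide} lets us move all projections to the right. Then (b) becomes the first identity of Proposition \ref{braid}(iv), multiplied by $q\otimes q'\otimes p$, where $Y'=(\sigma',q')$. Likewise, for $X'=(\rho',p')$ with $p'\in\cF$, the equation $c_X\hat\otimes c_{X'}=c_{X\otimes X'}$ becomes the second identity, multiplied by $q\otimes p\otimes p'$.

Finally, let $R\colon X\to X'$ be a morphism of $\tilde\cM$. By \eqref{slide}, condition \eqref{zmor} reads
\[
(R\otimes q)\,\iota(\sigma,\rho)=\iota(\sigma,\rho')\,(q\otimes R)\quad\text{for all }(\sigma,q).
\]
If $R\in\cF$, this holds by Proposition \ref{braid}(ii) and (iii). Conversely, the case $q=1$ forces $R\in\cF$ by Lemma \ref{test}.
\end{proof}

\begin{thm}\label{main}
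Under Assumptions \ref{Abd}--\ref{And}, $\Za$ is a braided $C^*$-tensor category, and
\[
\Psi(\rho)=\bigl((\Phi(\rho),1),\ c_{(\Phi(\rho),1)}\bigr),\qquad\Psi(R)=\tau(R),
\]
defines an equivalence $\Psi\colon C_{\bk,\Lambda_0}\to\Za$ of braided $C^*$-tensor categories.
\end{thm}

\begin{proof}
By Proposition \ref{ident}, forgetting the half-braiding identifies $\Za$ with the idempotent completion of $\cM_U$, tensor products included. Its braiding $c_{X'}(X)=\iota(\rho,\rho')(p\otimes p')$ is the one induced by $\iota$. So $\Za$ is a braided $C^*$-tensor category.

Under this identification, $\Psi$ is the isomorphism $\Phi$ of Proposition \ref{copy} followed by the embedding $\rho\mapsto(\rho,1)$. This embedding is a fully faithful, strict, braided tensor $*$-functor. It is essentially surjective, because for $p\neq0$ the isometry $v$ of Lemma \ref{sub} is a unitary morphism $(\gamma,1)\to(\rho,p)$.
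\end{proof}

\begin{rem}
This $\Psi$ is the functor of \cite[Theorem 6.17]{O2}. The underlying objects and morphisms are given there by the same formulas, and the half-braidings agree by Lemma \ref{unique}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Bo} H.-J. Borchers, \emph{A remark on a theorem of B. Misra}, Comm. Math. Phys. \textbf{4} (1967), 315--323.
\bibitem{BK} S. Bravyi and A. Kitaev, \emph{Quantum codes on a lattice with boundary}, arXiv:quant-ph/9811052.
\bibitem{BDMRS} D. Buchholz, S. Doplicher, G. Morchio, J. E. Roberts and F. Strocchi, \emph{Asymptotic Abelianness and braided tensor $C^*$-categories}, arXiv:math-ph/0209038.
\bibitem{BF} D. Buchholz and K. Fredenhagen, \emph{Locality and the structure of particle states}, Comm. Math. Phys. \textbf{84} (1982), 1--54.
\bibitem{DHR} S. Doplicher, R. Haag and J. E. Roberts, \emph{Local observables and particle statistics I}, Comm. Math. Phys. \textbf{23} (1971), 199--230.
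\bibitem{FRS} K. Fredenhagen, K.-H. Rehren and B. Schroer, \emph{Superselection sectors with braid group statistics and exchange algebras I}, Comm. Math. Phys. \textbf{125} (1989), 201--226.
\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vol. II, Academic Press, 1986.
\bibitem{KK} A. Kitaev and L. Kong, \emph{Models for gapped boundaries and domain walls}, Comm. Math. Phys. \textbf{313} (2012), 351--373.
\bibitem{L} R. Liu, L. van Luijk, P. Naaijkens, Y. Ogata, A. Stottmeister, D. Wallick and H. Wilming, \emph{Approximate Haag duality is almost exact}, arXiv:2612.03617.
\bibitem{N} P. Naaijkens, \emph{Localized endomorphisms in Kitaev's toric code on the plane}, Rev. Math. Phys. \textbf{23} (2011), 347--373.
\bibitem{O1} Y. Ogata, \emph{A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality}, J. Math. Phys. \textbf{63} (2022), 011902; arXiv:2106.15741.
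\bibitem{O2} Y. Ogata, \emph{Boundary states of a bulk gapped ground state in $2$-D quantum spin systems}, arXiv:2308.08087.
\bibitem{W} D. Wallick, \emph{An algebraic quantum field theoretic approach to toric code with gapped boundary}, arXiv:2212.01952.
\end{thebibliography}

\end{document}
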